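\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ad}{\bar A_{\rm d}}
\newcommand{\Ao}{\bar A_{\rm o}}

\title{\bf Thermal decay of polarons and diffusive charge transport in poly(dG)-poly(dC) and poly(dA)-poly(dT) DNA polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the long-time charge transport in the polaron model of homogeneous DNA when the radial vibrations are coupled to a Langevin bath. The full nonlinear equations are treated, including the force of the charge on the helix. We prove that, at every positive temperature and friction and at every coupling strength with nonzero on-site part, any localized state dissolves with probability one. Along almost every single trajectory the participation number grows as $t^{1/2+o(1)}$, and all moments of the charge distribution approach those of a Gaussian of variance $2Dt$. The constant $D$ is finite, positive and independent of the initial kick, and it is given by a Green--Kubo formula from which the force on the helix drops out. Both poly(dG)-poly(dC) and poly(dA)-poly(dT) therefore transport charge by the same law. In the low-temperature limit the ratio of their diffusion constants lies between $0.6$ and $1.5$, whatever the friction.
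\end{abstract}

\section{Introduction}

The use of synthetic DNA as a molecular wire depends on how electronic transport (ET) behaves over long distances and at finite temperature. Hennig, Starikov, Archilla and Palmero \cite{HSAP} coupled a tight-binding charge to the radial vibrations of the base pairs, with coupling constants obtained from quantum chemistry. They found numerically that a kicked polaron travels along poly(dG)-poly(dC) but remains near its starting point in poly(dA)-poly(dT), and they left open whether polarons survive thermal motion. Simulations of $300$ base pairs over $100$\,ps with a Nos\'e--Hoover thermostat suggested that they do \cite{HADS}. Simulations of related chains in a heat bath show polaron break-up and have been used to extract diffusion constants \cite{Scaling,Fluct,Revisited}. Diffusion was also seen in the model of \cite{HSAP} when the vibrations are replaced by a prescribed noise \cite{YSH}.

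The closest rigorous results concern linear equations. Building on Pillet \cite{Pillet}, Kang and Schenker \cite{KS} proved diffusion of the noise-averaged density in a bounded Markov potential, together with an inverse-square law for the diffusion constant at weak coupling. This was extended to all moments and to static backgrounds \cite{MS,Sch,STZ}. In these works the environment evolves independently of the charge, so that there is no polaron.

In the present study we prove diffusion for the coupled nonlinear system, without averaging over the noise and without a small parameter. The force of the charge on the helix causes two difficulties. It can bind the charge strongly, and one has to exclude that a dissolved polaron keeps forming again. It also generates a current quadratic in the density, which in one dimension is of the same order as the diffusive current. We show that this current averages out by reflection symmetry, and we control the density by an induction over scales. The tools that we borrow are the semigroup formulation of \cite{Pillet,KS}, hypocoercive Lyapunov functionals \cite{Villani,DMS}, Nash's inequality \cite{Nash} and the method of correctors \cite{PSV}.

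\section{Model for polaron-like charge transport in a heat bath}

We use the scaled variables of \cite{HSAP} on the infinite chain, with $E_0$ removed by a gauge transformation. Put $\beta=\alpha(R_0/l_0)(1-\cos\theta_0)$, $\Pi_j=|j\rangle\langle j|$ and
\[
h(r)=h_0+\sum_jr_jB_j,\qquad (h_0c)_n=-c_{n+1}-c_{n-1},
\]
\[
B_j=k\,\Pi_j+\beta\sum_\pm\big(|j\rangle\langle j\pm1|+|j\pm1\rangle\langle j|\big).
\]
With independent Wiener processes $\mathcal W_j$, friction $\gamma$ and temperature $T$ (in units of $V_0/k_B$), the equations of motion are
\begin{equation}\label{eom}
\begin{gathered}
i\tau\dot c=h(r)c,\qquad \dot r_j=p_j,\\
dp_j=-(r_j+\gamma p_j+F_j)\,dt+\sqrt{2\gamma T}\,d\mathcal W_j,\qquad F_j=\langle c,B_jc\rangle .
\end{gathered}
\end{equation}
For $\gamma=0$ these are the equations of \cite{HSAP}. The dimensional parameters given there yield $\tau=0.0411$ and
\begin{equation}\label{par}
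(k,\beta)_{\rm GC}=(-0.2591,\,0.02977),\qquad (k,\beta)_{\rm AT}=(0.2234,\,0.00418).
\end{equation}

Write $\rho_n=|c_n|^2$, $\rho_*=\max_n\rho_n$, and $P=1/\sum_n\rho_n^2$ for the participation number. Let $X$ be the position operator, $\omega_j=(r_j,p_j)$, and
\[
|\omega|_n=\sup_j\frac{|\omega_j|}{\log(e+|j-n|)},\qquad \|c\|_{(q)}=\|(1+|X|)^qc\| .
\]
A \emph{state} is a pair $(c,\omega)$ with $\|c\|=1$, all $\|c\|_{(q)}$ finite and $|\omega|_0<\infty$. Exponentially localized polarons are states, whether standing or kicked, and whether or not thermal displacements are added.

\begin{theorem}\label{T1}
Let $k\neq0$, $\beta\in\mathbb R$ and $\tau,\gamma,T>0$. The constant $D$ defined in \eqref{GK} is finite and positive. For every initial state, with probability one, as $t\to\infty$,
\begin{equation}\label{main1}
\rho_*(t)=t^{-1/2+o(1)},\qquad P(t)=t^{1/2+o(1)},
\end{equation}
and for every integer $j\ge1$ and every $\varepsilon>0$
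\begin{equation}\label{main2}
\sum_nn^j\rho_n(t)=g_j\,(2Dt)^{j/2}+O\big(t^{j/2-1/4+\varepsilon}\big),
\end{equation}
where $g_j$ is the $j$th moment of the standard normal law.
\end{theorem}

\begin{theorem}\label{T2}
If $|k|>4|\beta|$, then $D=D_*/T+O(T^{-1/2})$ as $T\to0$, with $D_*$ given by \eqref{Dstar}. There is $D_1>0$, depending only on $\gamma$ and $\tau$, such that
\begin{equation}\label{bounds}
\frac{1}{k^2+16\beta^2}\le\frac{D_*}{D_1}\le\frac{k^2+16\beta^2}{(k^2-16\beta^2)^2}.
\end{equation}
\end{theorem}

We denote the law of \eqref{eom} by $\PP$, and by $\PP^0$ the law when the forces $F_j$ are omitted. Under $\PP^0$ the vibrations are called free. They preserve the product Gaussian measure $\mu$ with variance $T$ in each coordinate. The letters $C,a,\nu$ denote positive constants, which may depend on the model and on exponents that have been fixed. An event holds \emph{with overwhelming probability} (w.o.p.) in a large parameter $\lambda$ if it fails with probability $O(\lambda^{-N})$ for every $N$, uniformly over the initial states under consideration. Polynomially many such events may be intersected. Four elementary estimates are used throughout.

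\emph{Propagation.} Suppose that the hopping elements within distance $d+1$ of $n$ are bounded by $b$ during a time interval of length $t$. Let $u_i$ be the norm, on the sites $|j-n|\ge i$, of the wave function started from $|n\rangle$. Then $\dot u_i\le(2b/\tau)u_{i-1}$, so
\begin{equation}\label{cone}
u_d\le(2bt/\tau)^d/d! .
\end{equation}
By Duhamel's formula, restricting $h$ to $|j-n|\le d$ changes this wave function by at most $(2bt/\tau)^{d+1}/d!$. In particular the unitary propagator exists whenever $|\omega(s)|_0$ is locally bounded. The difference between $r$ and the free vibration is a convolution of $-F$ with an exponentially decaying kernel. A contraction argument in the interaction picture and conservation of $\|c\|$ thus give a unique global solution of \eqref{eom}, which is a Markov process.

\emph{Size of the vibrations.} Each $\omega_j(s)$ is the sum of a decaying initial term, a bounded term and a Gaussian process of bounded variance. Hence for fixed $K$ and any given $n$, w.o.p. under both laws,
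\begin{equation}\label{env}
|\omega_j(s)|\le Ce^{-\nu s}|\omega_j(0)|+\log(\lambda+|j-n|)\quad\text{for all }j\text{ and }s\le\lambda^K.
\end{equation}

\emph{Moments.} Commuting $h$ with truncations of $(1+|X|)^q$ and using H\"older's inequality gives, for $q\ge1$,
\begin{equation}\label{mom}
\|c(t)\|_{(q)}^{1/2q}\le\|c(0)\|_{(q)}^{1/2q}+C_q\int_0^t(1+|\omega(s)|_0)\,ds .
\end{equation}
By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{apriori}
|\omega(t)|_0=O(\log t),\qquad \|c(t)\|_{(q)}=O(t^{3q}).
\end{equation}

\emph{Change of measure.} Let $\mathsf A$ be an event determined by time $t$, on which $\rho_*\le\varepsilon$ throughout $[0,t]$. Since $\sum_jF_j^2\le C\rho_*$, the Girsanov density, stopped when $\rho_*$ exceeds $\varepsilon$, has second moment at most $e^{C\varepsilon t}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{gir}
\PP(\mathsf A)^2\le e^{C\varepsilon t}\,\PP^0(\mathsf A),\qquad \PP^0(\mathsf A)^2\le e^{C\varepsilon t}\,\PP(\mathsf A).
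\end{equation}
The choice $\varepsilon=1$ is always allowed.

\section{Charge motion driven by free vibrations}

Expressions of degree $m$ in both $c$ and $c^*$ are quadratic forms in $c^{\otimes m}$. We therefore work on the symmetric $m$-particle space, whose basis is labelled by $x=(x_1\le\dots\le x_m)$. There $h$, $B_j$ and $\Pi_j$ act as sums over the particles. A \emph{kernel} is a matrix $A(x,y;\omega)$ that is invariant under simultaneous translation of $x$, $y$ and $\omega$. It is \emph{odd} if it changes sign under their simultaneous reflection. We put
\[
\bar A=\EE_\mu A,\qquad \langle A,A'\rangle=\EE_\mu\sum_{x:\,x_1=0}\sum_yA(x,y)^*A'(x,y).
\]
For families such as $\nabla_rA=(\partial_{r_j}A)_j$ the scalar product includes a sum over $j$.

A kernel, possibly depending on a parameter $L\ge2$, is \emph{tame} if for all $i,q$ there is $C$, independent of $L$, such that
\[
|\partial_{j_1}\cdots\partial_{j_i}A(x,y;\omega)|\le(L+|\omega|_{x_1})^C\,\big(1+\operatorname{diam}\{x,y,j_1,\dots,j_i\}\big)^{-q}.
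\]
Here $\partial_j$ is $\partial_{r_j}$ or $\partial_{p_j}$. All these derivatives are required to be continuous under coordinatewise convergence on sets where $|\omega|_0$ is bounded. Since $|\omega|_{n'}\le C\log(e+|n-n'|)|\omega|_n$, the choice of the base point $x_1$ is immaterial, and products of tame kernels are tame.

With $U(t)$ the propagator, define the semigroup
\[
(\cP_tA)(\omega)=\EE^0_\omega\big[U(t)^*A(\omega(t))U(t)\big].
\]
If $A$ is tame, so is $\cP_tA$, uniformly in $t\le L$. Indeed, with $Z=1+\sup_{s\le L}|\omega(s)|_n$, estimate \eqref{cone} gives $|\langle j|U|n\rangle|\le C_q(ZL)^{2q}(1+|j-n|)^{-q}$. Every moment of $Z$ is bounded by a power of $L+|\omega(0)|_n$, and each derivative with respect to $\omega_j(0)$ either falls on $A$ or inserts a factor $B_j$ in Duhamel's formula. Tameness makes all sums below absolutely convergent, and it justifies It\^o's formula and integration by parts. The generator is $\cL=\cL_0+\cV$, where
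\[
\cL_0=\sum_j\big(p_j\partial_{r_j}-r_j\partial_{p_j}-\gamma p_j\partial_{p_j}+\gamma T\partial_{p_j}^2\big),\qquad \cV=\cH+\sum_jr_j\cK_j,
\]
with $\cH A=\frac i\tau[h_0,A]$ and $\cK_jA=\frac i\tau[B_j,A]$. The maps $\cH$ and $\cK=(\cK_j)_j$ are bounded, and $\cV$ is antisymmetric. Hence $\operatorname{Re}\langle A,\cL A\rangle=-\gamma T\|\nabla_pA\|^2$. The semigroup preserves oddness, positivity and the trace per site $\sum_{x_1=0}\bar A(x,x)$.

\begin{lemma}\label{L1}
(i) Let $A$ be tame, and let either $m=1$ and $\bar A(0,0)=0$, or $m=2$ and $A$ be odd. Then
\[
\|\cP_tA\|+\|\nabla\cP_tA\|\le Ce^{-at}(\|A\|+\|\nabla A\|).
\]
(ii) For $m\ge2$ the kernel $\Pi=\sum_n\Pi_n^{\otimes m}$ satisfies $\|\cP_t\Pi\|\le C_mt^{-(m-1)/4}$.
\end{lemma}

\begin{proof}
Write $A$ for $\cP_tA$, and split $\bar A=\Ad+\Ao$ into its diagonal and off-diagonal parts. Set
\[
e_0=\|\nabla_pA\|,\quad e_1=\|\nabla_rA\|,\quad e_2=\|\cK\bar A\|,\quad e_3=\|\cH\Ad\|,
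\]
and $E_i=e_0+\dots+e_i$. The Gaussian Poincar\'e inequality gives $\|A-\bar A\|\le CE_1$, and hence $\|\cK A\|\le CE_2$. We claim that
\begin{equation}\label{off}
\|\Ao\|\le Ce_2 .
\end{equation}
The projector $\Pi_0$ lies in the Lie algebra generated by $B_0$ and $B_2$. This is clear for $\beta=0$. Otherwise let $R=|0\rangle\langle2|-|2\rangle\langle0|$. Direct multiplication gives
\[
[B_0,B_2]=\beta^2R,\qquad [R,[R,B_0]]+B_0=k(2\Pi_2-\Pi_0),
\]
\[
[R,[R,B_2]]+B_2=k(2\Pi_0-\Pi_2),
\]
and the last two identities can be solved for $\Pi_0$ because $k\ne0$. These relations persist on the $m$-particle space. By translation invariance, the Hilbert--Schmidt norms of $[B_0,\bar A]$ and $[B_2,\bar A]$ both equal $\tau e_2$. Jacobi's identity then bounds the Hilbert--Schmidt norm of $[\Pi_0,\bar A]$ by $Ce_2$. The square of this norm is
\[
\sum_{x_1=0}\sum_y|\bar A(x,y)|^2\sum_n(\nu_n(x)-\nu_n(y))^2,
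\]
where $\nu_n$ is the occupation number of site $n$. This is at least $\|\Ao\|^2$, which proves \eqref{off}.

Next we differentiate $\dot A=\cL A$:
\[
\partial_t\nabla_pA=\cL\nabla_pA+\nabla_rA-\gamma\nabla_pA,\qquad
\partial_t\nabla_rA=\cL\nabla_rA-\nabla_pA+\cK A .
\]
The operator $\cV$ is bounded on kernels independent of $\omega$, so by duality $\|\overline{\cV Y}\|\le C\|Y\|$. Taking means therefore gives
\[
\partial_t\bar A=\cH\Ad+O(E_2),\qquad \partial_t\overline{\nabla_rA}=\cK\bar A+O(E_1).
\]
Note that $\cH\Ad$ is off-diagonal. For small $\eta>0$ put
\[
Y=\nabla_pA-\eta^3\nabla_rA,\quad G_2=\operatorname{Re}\langle\overline{\nabla_rA},\cK\bar A\rangle,\quad G_3=\operatorname{Re}\langle\Ao,\cH\Ad\rangle .
\]
The preceding equations imply
\begin{gather*}
\partial_t\|A\|^2=-2\gamma Te_0^2,\qquad \partial_te_1^2\le CE_1E_2,\\
\partial_t\|Y\|^2\le-2\eta^3e_1^2+CE_0E_1+C\eta^3(E_0+\eta^3E_1)E_2,\\
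\dot G_2\ge e_2^2-CE_1E_3,\qquad \dot G_3\ge e_3^2-CE_2E_3 .
\end{gather*}
Consider
\[
\Phi=\|A\|^2+\eta^5\|Y\|^2+\eta^{11}e_1^2-\eta^{12}G_2-\eta^{14}G_3,
\]
and let $y^2=e_0^2+\eta^8e_1^2+\eta^{12}e_2^2+\eta^{14}e_3^2$. The quantities $E_0$, $\eta^4E_1$, $\eta^6E_2$ and $\eta^7E_3$ are at most $4y$. Every error term in $\dot\Phi$ is thus at most $C\eta y^2$, and $\dot\Phi\le-(a-C\eta)y^2$. We fix $\eta$ small. Then $\Phi$ is equivalent to $\|A\|^2+\|\nabla A\|^2$, and
\begin{equation}\label{lyap}
\dot\Phi\le-aE_3^2,\qquad \Phi\le C(\|\Ad\|^2+E_2^2).
\end{equation}

In case (i) we have $\Ad=0$ at all times. For $m=1$ this is conservation of the trace. For $m=2$ the diagonal depends only on $x_2-x_1$, which is unchanged by reflection, so it vanishes for an odd kernel. Exponential decay follows from \eqref{lyap}.

In case (ii), $\Ad$ is a nonnegative function of the gaps $x_{i+1}-x_i$, with sum one. A single gap can be increased by one through at most $m$ one-particle hops, and each hop has a matrix element of $h_0$ of modulus at least one. Hence $Ce_3^2$ bounds the nearest-neighbour Dirichlet form of $\Ad$ on $\mathbb N^{m-1}$. Nash's inequality on $\mathbb Z^{m-1}$, applied after reflection, gives $\|\Ad\|^{2+4/(m-1)}\le Ce_3^2$. Since $\Phi$ is bounded and $E_2^2\le C\Phi$, we obtain $\dot\Phi\le-a\Phi^{1+2/(m-1)}$, and so $\Phi\le Ct^{-(m-1)/2}$.
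\end{proof}

The one-particle current $J=\frac i\tau[h(r),X]$ is tame and odd. Therefore
\begin{equation}\label{GK}
D=\int_0^\infty\langle J,\cP_tJ\rangle\,dt
\end{equation}
converges, and so do $\chi=\int_0^\infty\cP_tJ\,dt$ and its gradient. Passing to the limit from finite upper limits of integration gives $D=\gamma T\|\nabla_p\chi\|^2$, and $\cL\chi=-J$ in the weak sense. Suppose that $D=0$. Then $\chi$ depends only on $r$, and testing the equation against $p_j\varphi(r)$ gives $\partial_{r_j}\chi=0$ for all $j$. So $\chi$ is a fixed convolution operator and commutes with $h_0$. The mean of the equation then reads $\bar J=0$, which is false. Hence $D>0$.

Part (ii) of Lemma~\ref{L1} shows that free vibrations flatten any wave function.

\begin{lemma}\label{L2}
Fix $K$ and let $|\omega(0)|_n\le t^K$. Under $\PP^0$, w.o.p. in $t$,
\[
\rho_n(t)\le2t^{-1/5}\sum_{|j-n|\le t^{10/9}}\rho_j(t/2)+e^{-\sqrt t}.
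\]
\end{lemma}

\begin{proof}
Let $\mathsf B$ be the interval of summation and $\phi=1_{\mathsf B}c(t/2)$. Let $\xi$ be a free vibration with the same noise and an independent initial value of law $\mu$. W.o.p., during $[t/2,t]$ and near $\mathsf B$, both $\omega$ and $\xi$ are bounded by $\log^2t$ and they differ by at most $e^{-\nu t/3}$. By \eqref{cone},
\[
c_n(t)=\langle n|U_\xi\phi\rangle+O(e^{-at}),
\]
where $U_\xi$ is the propagator from $t/2$ to $t$ driven by $\xi$. Given the past at time $t/2$, the expectation of $|\langle n|U_\xi\phi\rangle|^{2m}/\|\phi\|^{2m}$ is at most the Hilbert--Schmidt norm of $(\cP_{t/2}\Pi)(\xi(t/2))$ restricted to $\mathsf B^m$. The mean of this norm is at most $|\mathsf B|^{1/2}\|\cP_{t/2}\Pi\|$. By Markov's inequality, $|\langle n|U_\xi\phi\rangle|^2>t^{-1/5}\|\phi\|^2$ has probability at most $C_mt^{1-m/20}$, and $m$ is arbitrary.
\end{proof}

\section{Decay of localized electron-vibron states}

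We return to the nonlinear system, and first show that it obeys the heat equation wherever the density is small. Write $\langle f\rangle_s=\sum_nf_s(n)\rho_n(s)$.

\begin{lemma}\label{L3}
Fix $K$ and $\kappa>0$. Let $|\omega(0)|_0\le\lambda^K$ and $\log^2\lambda\le t_1\le t_2\le\lambda^3$. On $[t_1,t_2]$ let a smooth real function $f_s(x)$, a weight $w_s(n)>0$ and a length $\Lambda_s\in[1,\lambda^3]$ satisfy
\begin{gather*}
w_s(n')\le C\,w_s(n)(1+|n-n'|)^K,\\
|\partial_x^i\partial_s^jf_s(x)|\le\Lambda_s^{-i-2j}w_s(n)\qquad(|x-n|\le1,\ 1\le i+2j\le4).
\end{gather*}
Put $v_n=(\lambda+|n|)^\kappa w_s(n)\rho_n(s)$ and $W_s=\sum_nv_n$. There is a continuous local martingale $M$ with $M_{t_1}=0$ such that, w.o.p. under $\PP$, for all $t\in[t_1,t_2]$,
\begin{multline}\label{heat}
\Big|\langle f\rangle_t-\langle f\rangle_{t_1}-\int_{t_1}^t\langle\partial_sf+Df''\rangle_s\,ds-M_t\Big|\\
\le\sup_{t_1\le s\le t}\frac{W_s}{\Lambda_s}+\int_{t_1}^t\Big(\frac1{\Lambda_s^3}+\frac{\rho_*(s)^2}{\Lambda_s}\Big)W_s\,ds,
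\end{multline}
and the quadratic variation satisfies $[M]_t\le\int_{t_1}^t\Lambda_s^{-2}\sum_nv_n^2\,ds$.
\end{lemma}

\begin{proof}
Let $L=\log^2\lambda$. By \eqref{env}, w.o.p. $|\omega(s)|_n\le C\log(\lambda+|n|)$ for all $n$ and all $s\in[t_1,t_2]$. For an $m$-particle kernel and $\psi=c^{\otimes m}$ put
\[
A[g]=\sum_{x,y}g(x_1)\psi(x)^*A(x,y;\omega)\psi(y).
\]
We have $|\psi(x)\psi(y)|\le C\sum_{n\in x\cup y}\rho_n^m$. For tame $A$ and $|g|\le w$ it follows that
\begin{equation}\label{basic}
|A[g]|\le C\sum_n\log^C(\lambda+|n|)\,w(n)\rho_n^m=o(\rho_*^{m-1}W).
\end{equation}
The same holds if $g(x_1)$ is replaced by a factor bounded by $w(x_1)$ times a power of the diameter. This covers the Taylor remainders below.

Let $J_2(n,n')=(n'-n)J(n,n')$, and define
\begin{align*}
\chi_1&=\int_0^L\cP_sJ\,ds,& D_L&=\langle J,\chi_1\rangle,\\
\chi_2&=\int_0^L\cP_sS\,ds,& S&=\tfrac12J_2+J\chi_1-D_L,\\
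\chi_3&=\int_0^L\cP_sQ\,ds,& Q&=-\sum_j(\partial_{p_j}\chi_1)\otimes B_j ,
\end{align*}
where $Q$ is compressed to the symmetric two-particle space. All these kernels are tame. We have $\bar S(0,0)=0$, and $Q$ is odd because $\chi_1$ is odd. By Lemma~\ref{L1}(i), the norms of $\cP_LJ$, $\cP_LS$ and $\cP_LQ$, as well as $|D-D_L|$, are at most $e^{-aL}$ for large $\lambda$.

We apply It\^o's formula to the real part of
\[
\Psi=\langle f\rangle+\chi_1[f']+\chi_2[f'']+\chi_3[f'].
\]
The nonlinear generator acts as $\cL$ on the weighted kernels, with the additional term $-\sum_jF_j\partial_{p_j}$. We use $\cL\chi_1=\cP_LJ-J$, the analogous identities for $\chi_2$ and $\chi_3$, and the expansion
\[
\tfrac i\tau[h,f]=f'J+\tfrac12f''J_2+\dots
\]
Under $\partial_s+\cL$, the first three terms of $\Psi$ give
\[
\langle\partial_sf+D_Lf''\rangle+(\cP_LJ)[f']+(\cP_LS)[f'']+o(\Lambda^{-3}W),
\]
and the fourth gives $(\cP_LQ-Q)[f']+o(\rho_*\Lambda^{-2}W)$. The additional term gives
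\[
-\sum_jF_j\partial_{p_j}\Psi=Q[f']+o\big(\rho_*\Lambda^{-2}W+\rho_*^2\Lambda^{-1}W\big).
\]
The quadratic current $Q[f']$ cancels. Since $\rho_*\Lambda^{-2}\le\Lambda^{-3}+\rho_*^2\Lambda^{-1}$, the error terms fit into \eqref{heat}. So do $(D-D_L)\langle f''\rangle$ and the boundary values $\Psi-\langle f\rangle=o(W/\Lambda)$. The martingale part is $\sqrt{2\gamma T}\sum_j\int\partial_{p_j}\!\operatorname{Re}\Psi\,d\mathcal W_j$, and
\[
|\partial_{p_j}\Psi|\le o(1)\,\Lambda^{-1}\sum_nv_n(1+|n-j|)^{-2}.
\]
Young's inequality gives the bound on $[M]$.

It remains to treat $A=\cP_LJ,\ \cP_LS,\ \cP_LQ$. These are small in $L^2(\mu)$, but $\omega(s)$ does not have law $\mu$. By tameness, the entries with $|x_1|>\lambda^{20/\kappa}$ or with diameter above $\lambda$ contribute at most $\lambda^{-8}W_s$. Only polynomially many entries remain. It suffices to show, for each of them, each $s$ and each fixed $N$, that w.o.p.
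\begin{equation}\label{entry}
|A(x,y;\omega(s))|\le\lambda^{-N}.
\end{equation}
Indeed, Fubini's theorem and the tame bound then make the time integrals of these entries smaller than any fixed power of $1/\lambda$, w.o.p.

Let $L'=\log^{3/2}\lambda$ and condition on the state at time $s-L'$, which w.o.p. has $|\omega|_0\le\lambda^{K+1}$. Under $\PP^0$, start at that time a stationary free vibration $\xi$ with the same noise. Outside an event of probability $e^{-\lambda}$, tameness gives
\[
|A(x,y;\omega(s))-A(x,y;\xi(s))|\le\lambda^Ce^{-\nu L'}\le\tfrac12\lambda^{-N}.
\]
By Chebyshev's inequality, \eqref{entry} fails under $\PP^0$ with probability at most $e^{-\lambda}+4\lambda^{2N}\|A\|^2\le e^{-aL}$. By \eqref{gir} it fails under $\PP$ with probability at most $e^{(CL'-aL)/2}$, which is smaller than every power of $1/\lambda$.
\end{proof}

The martingale will be estimated by the exponential inequality
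\begin{equation}\label{expm}
\PP\big(|M_t|\ge x\text{ and }[M]_t\le y\text{ for some }t\big)\le2e^{-x^2/2y}.
\end{equation}
Call a state \emph{$\lambda$-regular} if $|\omega|_0+\log\|c\|_{(1)}\le\lambda^{15}$. For such a state only polynomially many sites need attention.

\begin{lemma}\label{L4}
For a $\lambda$-regular initial state there is a set $I$ of at most $\lambda^C$ sites such that w.o.p., under both laws and for all $s\le\lambda^7$, we have $|\omega(s)|_n\le\lambda^C$ for $n\in I$ and $\rho_n(s)\le\lambda^{-10}$ for $n\notin I$.
\end{lemma}

\begin{proof}
By \eqref{env} and \eqref{mom}, w.o.p. $|\omega(s)|_0\le C\lambda^{15}$ and $\|c(s)\|_{(1)}\le e^{2\lambda^{15}}$. This settles the sites with $|n|>e^{3\lambda^{15}}$. Within distance $2\lambda^{40}$ of any other site the vibrations are bounded by $C\lambda^{30}$. With $d=\lceil\lambda^{40}\rceil$, estimate \eqref{cone} gives $|c_n(s)|\le\|1_{|X-n|<d}\,c(0)\|+e^{-d}$. Let $I$ consist of the sites $|n|\le e^{3\lambda^{15}}$ at which the first term exceeds $\lambda^{-6}$. There are at most $2d\lambda^{12}$ of them.
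\end{proof}

Near $I$ the densities have time derivatives bounded by $\lambda^C$. Estimates that hold w.o.p. at each point therefore extend to all times and positions by means of a polynomially fine grid.

Fix $0<\sigma\le1/10$, and put $\ell=\lambda^\sigma$ and $\vartheta=4/(\pi D)$. With the heat kernel $\Gamma_u(x)=(4\pi Du)^{-1/2}e^{-x^2/4Du}$ define
\[
m_\lambda(s)=\sup_{x\in\mathbb R}\sum_n\Gamma_{\ell^2}(x-n)\rho_n(s).
\]
Let $\mathsf S(\lambda,t)$ be the event that $m_\lambda\le1/\lambda$ throughout $[t,t+\ell]$. The next lemma shows that a charge which has spread keeps spreading.

\begin{lemma}\label{L5}
For a $\lambda$-regular initial state, w.o.p. under $\PP$, the event $\mathsf S(\lambda,0)$ implies both $m_\lambda\le2/\lambda$ on $[0,2\vartheta\lambda^2]$ and $\mathsf S(2\lambda,\vartheta\lambda^2)$.
\end{lemma}

\begin{proof}
Let $t^*$ be the first time at which the continuous function $m_\lambda$ reaches $2/\lambda$, or $2\vartheta\lambda^2$ if that is earlier. On $\mathsf S(\lambda,0)$ we have $t^*>\ell$. Until $t^*$ every interval of length $\ell$ carries charge at most $C\ell/\lambda$.

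For $n\in I$ apply Lemma~\ref{L2} on the time interval $[s-\ell^{9/10},s]$. Its conclusion carries over to $\PP$ on $\{s\le t^*\}$ by \eqref{gir}, with $\varepsilon=C\ell/\lambda$, because $\ell^2\le\lambda$. It gives $\rho_n(s)\le C\ell^{41/50}/\lambda$. Together with Lemma~\ref{L4} this shows that, w.o.p.,
\begin{equation}\label{fine}
\rho_*(s)\le\ell^{5/6}/\lambda\qquad(\ell\le s\le t^*).
\end{equation}

Now take $x$ within distance $\lambda$ of $I$ and a deterministic $t\in[\ell,2\vartheta\lambda^2]$. Translate the origin to a site nearest to $x$. We apply Lemma~\ref{L3} on $[\ell,t]$ with $\kappa=\sigma/100$, $u=t-s+\ell^2$ and
\[
f_s(y)=\Gamma_u(x-y),\qquad \Lambda_s=\sqrt u,\qquad w_s(n)=Cu^{-1/2}(1+n^2/u)^{-1}.
\]
Then $\partial_sf+Df''=0$. On $\{t\le t^*\}$, summation over intervals of length $\ell$ gives $W_s\le C\lambda^{\kappa-1}$, and \eqref{fine} gives $\max_nv_n\le C\lambda^{\kappa-1}\ell^{5/6}u^{-1/2}$. Hence
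\[
[M]_t\le C\lambda^{2\kappa-2}\ell^{5/6}\int_{\ell^2}^\infty u^{-3/2}du\le\lambda^{-2}\ell^{-1/7}.
\]
By \eqref{expm}, $|M_t|\le\lambda^{-1}\ell^{-1/20}$ w.o.p. The right side of \eqref{heat} is at most $C\lambda^{\kappa-1}(\ell^{-1}+\ell^2/\lambda)=o(1/\lambda)$.

The initial term $\langle f\rangle_\ell$ is at most $m_\lambda(\ell)\le1/\lambda$, by the semigroup property of $\Gamma$. It is also at most $(4\pi Dt)^{-1/2}$, because the total charge is one. Points $x$ farther from $I$ are covered by Lemma~\ref{L4}. We conclude that, w.o.p.,
\[
m_\lambda(t)\le\min\{1/\lambda,(4\pi Dt)^{-1/2}\}+o(1/\lambda)\qquad(\ell\le t\le t^*).
\]
This forces $t^*=2\vartheta\lambda^2$. For $t\in[\vartheta\lambda^2,t^*]$ it gives $m_{2\lambda}\le m_\lambda\le(1/4+o(1))/\lambda<1/(2\lambda)$.
\end{proof}

The induction can be started from any regular state, however tightly bound. Let $\cF_t$ denote the past up to time $t$.

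\begin{lemma}\label{L6}
For large $\lambda$ and a $\lambda$-regular initial state, the inequality
\[
\PP\big(\mathsf S(\lambda,\lambda^6)\,|\,\cF_{\lambda^6}\big)\ge3/4
\]
holds with $\PP$-probability at least $e^{-C\lambda^6}$.
\end{lemma}

\begin{proof}
Let $\mathsf A$ be the event that $\rho_*\le3\lambda^{-6/5}$ throughout $[\lambda^6,\lambda^6+\ell]$. It is contained in $\mathsf S(\lambda,\lambda^6)$, and by Lemmas~\ref{L2} and \ref{L4} it holds w.o.p. under $\PP^0$. So with $\PP^0$-probability at least $1/2$, the state at time $\lambda^6$ gives $\mathsf A$ a conditional $\PP^0$-probability of at least $0.99$. For such a state, \eqref{gir} with $\varepsilon=3\lambda^{-6/5}$ and $t=\ell$ shows that the conditional $\PP$-probability is at least $3/4$. By \eqref{gir} with $\varepsilon=1$, these states are reached under $\PP$ with probability at least $\frac14e^{-C\lambda^6}$.
\end{proof}

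We now prove that the event
\begin{equation}\label{decay}
\mathsf E=\big\{\rho_*(t)=O(t^{-(1-\sigma)/2})\big\}
\end{equation}
has probability one. Let $\mathsf G$ be the event that $|\omega(t)|_0+\log\|c(t)\|_{(1)}\le\log^2t$ for all $t\ge t_*$. By \eqref{apriori}, $\PP(\mathsf G)\to1$ as $t_*\to\infty$.

At each time $i^2$ we make an attempt with $\lambda=(\log i^2)^{1/7}$, and call it a success if the inequality of Lemma~\ref{L6} holds for the process restarted at $i^2$. For large $i$ the attempt ends before $(i+1)^2$, and on $\mathsf G$ the starting state is $\lambda$-regular. The conditional probability of success is then at least $e^{-C\lambda^6}\ge1/i$. By the conditional Borel--Cantelli lemma there are almost surely infinitely many successes on $\mathsf G$.

After a success at time $t_0=i^2+\lambda^6$, put $\lambda_j=2^j\lambda$ and $t_{j+1}=t_j+\vartheta\lambda_j^2$. On $\mathsf G$ the state at $t_j$ is $\lambda_j$-regular, since $\log^2t_j\le\lambda_j^{15}$. Lemma~\ref{L5} fails at step $j$ with conditional probability at most $1/\lambda_j$, and these probabilities sum to less than $1/4$. If $\mathsf S(\lambda,t_0)$ holds and no step fails, then $\rho_*\le C\lambda_j^{\sigma-1}$ on $[t_j,t_{j+1}]$ for all $j$. This implies $\mathsf E$, because $t_j$ is comparable to $\lambda_j^2$ for large $j$.

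Thus $\PP(\mathsf E\cup\mathsf G^c\,|\,\cF_{t_0})\ge1/2$ at every late success. By L\'evy's zero--one law these conditional probabilities converge to the indicator of $\mathsf E\cup\mathsf G^c$. Hence $\mathsf E$ holds almost surely on $\mathsf G$, and we let $t_*\to\infty$.

Since $\sigma$ is arbitrary, $\rho_*(t)\le t^{-1/2+o(1)}$ almost surely. The same bound holds, uniformly along the chain, for the radial deformation caused by the charge, because this deformation is a convolution of $F$ with an exponentially decaying kernel.

\section{Charge transport}

We complete the proof of Theorem~\ref{T1} by applying Lemma~\ref{L3} on the intervals $[t,2t]$, with $t=2^i$ and $\lambda=\sqrt t$. By the Borel--Cantelli lemma, estimates that hold w.o.p. hold almost surely on all but finitely many of these intervals.

First we bound the tails. Fix an integer $q\ge1$ and a small $\sigma>0$, and choose
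\[
f=(1+x^2/\Lambda^2)^q,\qquad \Lambda=t^{1/2+\sigma},\qquad w=C_qf,\qquad \kappa=\sigma/100 .
\]
By \eqref{apriori} the sites $|n|>t^4$ contribute at most one to $W_s$, so $W_s\le Ct^{4\kappa}\langle f\rangle_s$. As long as $\langle f\rangle_s\le2\langle f\rangle_t$, we therefore have
\[
[M]\le Ct^{8\kappa-2\sigma}\langle f\rangle_t^2,
\]
and \eqref{expm}, applied conditionally on $\cF_t$, gives $|M|\le t^{-\sigma/2}\langle f\rangle_t$. By \eqref{decay}, the integral of $D\langle f''\rangle$ and the right side of \eqref{heat} are smaller than this bound. Hence
\[
\langle f\rangle_s\le(1+Ct^{-\sigma/2})\langle f\rangle_t\qquad(t\le s\le2t).
\]
The product of these factors over the dyadic times converges, and $f$ decreases when $\Lambda$ increases. It follows that
\begin{equation}\label{tails}
\sum_n|n|^q\rho_n(t)\le t^{q/2+o(1)}\qquad\text{for every }q .
\end{equation}

Next we use the polynomials $H_j$ defined by $e^{zx-Dsz^2}=\sum_jH_j(x,s)z^j/j!$. They satisfy $\partial_sH_j+DH_j''=0$. Take $f=H_j$, $\Lambda=\sqrt t$, $w=C_j(t+n^2)^{j/2}$ and $\kappa$ arbitrarily small. By \eqref{decay} and \eqref{tails},
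\[
W_s\le t^{j/2+C_j\kappa},\qquad \sum_nv_n^2\le t^{j-1/2+C_j\kappa}.
\]
So $\langle H_j\rangle$ changes by $O(t^{j/2-1/4+\varepsilon})$ on $[t,2t]$. Summing over the intervals gives $\langle H_j\rangle_t=O(t^{j/2-1/4+\varepsilon})$ for $j\ge1$. The identity
\[
x^j=\sum_{i=0}^j\binom ji g_{j-i}(2Dt)^{(j-i)/2}H_i(x,t)
\]
now yields \eqref{main2}. By the case $j=2$, half of the charge lies on $O(\sqrt t)$ sites. Hence $at^{-1/2}\le\sum_n\rho_n^2\le\rho_*$, which together with \eqref{decay} gives \eqref{main1}. This proves Theorem~\ref{T1}.

In particular, the first moment $\bar n(t)$, which \cite{HSAP} used to distinguish the two polymers, is $O(t^{1/4+\varepsilon})$ in both. The exponent $1/4$ is the one found by nonrigorous methods for linear waves in time-dependent random media \cite{BTS,SKR}.

The type of base pair enters only through $D$, and we now evaluate it at low temperature. Rescaling $\omega$ turns the free problem into one at unit temperature with couplings $(gk,g\beta)$, where $g=\sqrt T$. Thus
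\[
\cL=\cL_0+\cH+g\cV_1,\qquad \cV_1=\sum_jr_j\cK_j,\qquad J=J^{(0)}+gJ^{(1)}.
\]
In the proof of Lemma~\ref{L1} only the constant in \eqref{off} deteriorates as $g\to0$, and it is $O(1/g)$. We may take $\eta$ proportional to $g$. For odd tame one-particle kernels this gives
\begin{equation}\label{poly}
\int_0^\infty\|\cP_tA\|\,dt\le g^{-C}(\|A\|+\|\nabla A\|)\qquad(g\le1/2).
\end{equation}

Consider odd kernels that are polynomials of bounded degree in $\omega$, with coefficients decaying faster than any power of the diameter. On those of mean zero,
\[
\mathcal R=\int_0^\infty e^{t(\cL_0+\cH)}dt
\]
converges and preserves the class. Indeed $\cL_0$ and $\cH$ commute, $e^{t\cL_0}$ decays exponentially, and $e^{t\cH}$ grows at most polynomially in the weighted norms of the coefficients.

The kernels independent of $\omega$ are smooth odd Fourier multipliers $\varphi(q)$, and $J^{(0)}$ is $v(q)=2\sin q/\tau$. The Fourier matrix elements of $B_0$ are
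\[
b(q,q')=k+2\beta(\cos q+\cos q'),
\]
and a free vibration has power spectrum $2\gamma/((1-\Delta^2)^2+\gamma^2\Delta^2)$ at frequency $\Delta$. Therefore $\mathcal C\varphi:=-\overline{\cV_1\mathcal R\cV_1\varphi}$ is given by
\[
(\mathcal C\varphi)(q)=\int_{-\pi}^\pi b^2w_0\,\big(\varphi(q)-\varphi(q')\big)\frac{dq'}{2\pi},
\]
\[
w_0=\frac{2\gamma/\tau^2}{(1-\Delta^2)^2+\gamma^2\Delta^2},\qquad \Delta=\frac{2(\cos q-\cos q')}{\tau}.
\]
The rate $b^2w_0$ is smooth, symmetric and strictly positive. So $\mathcal C$ is a positive smooth multiplier minus a smoothing operator, and only constants lie in its null space. It is thus invertible on smooth odd functions.

We solve the hierarchy
\[
(\cL_0+\cH)u_i+\cV_1u_{i-1}=-J^{(i)}\qquad(i\ge-2),
\]
where $u_{-3}=0$ and $J^{(i)}=0$ for $i\ne0,1$. The solution is $u_i=\varphi_i+\mathcal R(\cV_1u_{i-1}+J^{(i)})$, provided that the bracket has mean zero. This condition at order $i+2$ prescribes $\mathcal C\varphi_i$ in terms of earlier data. In particular $u_{-2}=\mathcal C^{-1}v$. The sum $u=\sum_{i=-2}^Ng^iu_i$ satisfies $\cL u+J=g^{N+1}\cV_1u_N$. For large $N$, \eqref{poly} gives $\|\chi-u\|=O(1)$. Hence $D=\langle J,\chi\rangle=g^{-2}D_*+O(1/g)$, with
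\begin{equation}\label{Dstar}
D_*=\int_{-\pi}^\pi v\,\mathcal C^{-1}v\,\frac{dq}{2\pi}.
\end{equation}

Let $D_1$ and $\phi$ be the values of $D_*$ and $\mathcal C^{-1}v$ for $b\equiv1$, and write $\delta\varphi=\varphi(q)-\varphi(q')$. The variational principle for $\mathcal C^{-1}$ reads
\[
D_*=\sup_\varphi\iint w_0\big(\delta\phi\,\delta\varphi-\tfrac12b^2(\delta\varphi)^2\big)\frac{dq\,dq'}{(2\pi)^2}.
\]
Let $\varpi$ denote the average with respect to the probability density proportional to $w_0(\delta\phi)^2$. Taking $\varphi$ proportional to $\phi$ gives a lower bound, and maximizing the integrand pointwise gives an upper bound:
\[
D_1/\varpi(b^2)\le D_*\le D_1\,\varpi(b^{-2}).
\]
The map $(q,q')\mapsto(\pi-q,\pi-q')$ preserves $w_0$ and $v$, hence $\phi$ and $\varpi$. It reverses the sign of $z=2\beta(\cos q+\cos q')$. Therefore
\[
\varpi(b^2)=\varpi(k^2+z^2),\qquad \varpi(b^{-2})=\varpi\Big(\frac{k^2+z^2}{(k^2-z^2)^2}\Big).
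\]
Since $|z|\le4|\beta|<|k|$, this gives \eqref{bounds} and proves Theorem~\ref{T2}.

With the values \eqref{par}, the bounds \eqref{bounds} place $D_*/D_1$ in $[12.2,\,29.1]$ for poly(dG)-poly(dC) and in $[19.9,\,20.4]$ for poly(dA)-poly(dT). For every $\gamma>0$, therefore,
\[
0.6<\lim_{T\to0}\frac{D_{\rm GC}}{D_{\rm AT}}<1.5 .
\]
The sevenfold difference in $\alpha$ has little effect, because the hopping coupling strengthens the scattering in one half of the band and weakens it in the other. The last section of \cite{HSAP} lists the two scaled values of $k$ with the labels interchanged relative to its dimensional values. With that assignment the limit lies between $1.0$ and $3.4$.

Some questions remain open. Theorem~\ref{T1} concerns the infinite chain at long times and does not estimate the lifetime of the polaron, so it leaves room for the transient motion reported in \cite{HSAP,HADS}. It holds at room temperature, but the numerical comparison of the two polymers is proved only as $T\to0$. An electric field breaks the reflection symmetry that removes the quadratic current, and is not covered.

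In conclusion, the polarons of this model do not survive contact with a Langevin bath at any positive temperature. The charge is nevertheless transported in both polymers, along almost every trajectory, by normal diffusion. Its diffusion constant equals that of a charge which exerts no force on the helix. The contrast between a conducting poly(dG)-poly(dC) and a confining poly(dA)-poly(dT) therefore does not persist in the long-time ET at positive temperature.

\end{document}
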